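# A conformal loop representation for linearized gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a loop representation of linearized gravity in which each loop carries a conformal Killing vector. Its form factor is local, transverse and traceless, so the constraints hold identically. The diagonal part of the generator of duality becomes a sum of Gauss linking numbers. This follows from an identity, valid for localized fields of any integer spin $s$, which expresses $2s-1$ conserved charges through helicities of ordinary vector fields. These charges include the generator and, for $s\ge2$, the energy. We show that they exhaust the Euclidean-invariant quadratic charges that can measure linking. We also evaluate the generator on the spin-$s$ Hopfions and prove a sharp bound on it in terms of the energy.

## I. Introduction

Loop representations describe the states of electromagnetism [1], Yang–Mills theory [2] and general relativity [3] as functions of extended objects. Their appeal is that constraints and observables acquire a geometric meaning. In the free Maxwell theory (MT), closed curves solve the Gauss constraint, and the diagonal part of the generator of duality is a Gauss linking number.

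The massless Fierz–Pauli theory (FPT) has been harder to treat in this way. The representations of [4,5] use triplets of loops, and the vector and scalar constraints must then be imposed on the wave functionals. Contreras, Di Bartolo and Leal [6] replaced the triplets by a commutative monoid of unoriented curves. Their representation does not solve the constraints either. One term of their generator resembles a linking number but depends on angles, and another has no simple interpretation.

Other work points to a topological structure. The generator has a Chern–Simons form in terms of prepotentials [7,8], and three-dimensional conformal gravity and its higher-spin versions are Chern–Simons theories [9,10]. Closest to our construction, Benedetti, Casini and Magán [11] contracted the Weyl tensor with conformal Killing vectors and computed the commutators of the resulting fluxes on linked rings. Smołka and Jezierski [12] proposed the gravitational helicity as a candidate topological charge. More recently, Huang, Long, Zhao and Zhou [13] listed a linking interpretation of such helicities as an open problem, especially for gravitational Hopfions and their higher-spin analogues.

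In this paper we use the fluxes of [11] to build a representation that solves the constraints and turns the diagonal part of the generator into a link invariant. We then give the linking interpretation for all sufficiently decaying vacuum fields of every integer spin, Hopfions included, and determine which other charges have one.

Section II reviews the Abelian and monoidal representations and fixes the notation. Section III introduces the new representation. Section IV treats the generator of duality, and Sec. V contains some conclusions.

## II. Abelian and monoidal representations for Maxwell and Fierz–Pauli models

We work in $\mathbb R^3$, with $\langle\phi,\psi\rangle=\int\bar\phi\cdot\psi\,d^3x$ and $\hat\phi(k)=\int e^{-ik\cdot x}\phi\,d^3x$. Loops are closed oriented polygons. In the MT a loop enters through its form factor

$$T^a[x,\gamma]=\oint_\gamma dz^a\,\delta^3(x-z),\tag{1}$$

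which is divergence-free. The generator of duality is built from the helicity of divergence-free fields,

$$\operatorname{Hel}(J,J')=\langle J,\operatorname{curl}^{-1}J'\rangle=\iint\bar J(x)\cdot g(x-y)J'(y)\,d^3x\,d^3y,\qquad g(z)v=\frac{v\times z}{4\pi|z|^3}.\tag{2}$$

We shall use two classical facts. First, if real fields $J,J'$ are supported in disjoint solid tori with cores $\gamma,\gamma'$ and fluxes $\Phi,\Phi'$, then [14]

$$\operatorname{Hel}(J,J')=\Phi\,\Phi'\operatorname{Lk}(\gamma,\gamma').\tag{3}$$

Here the flux is $\langle\theta,J\rangle$, with $\theta$ any closed one-form on the torus of period one along the core. This definition also applies to distributions. Second, for a smooth compactly supported $J$, $\operatorname{Hel}(J,J)$ is the asymptotic linking number of two field lines, integrated over both starting points [15].

The monoidal representation [6] assigns to the FPT momentum the form factor

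$$I^{ab}[x,\gamma]=\int_\gamma dl\,u^au^b\,\delta^3(x-z),$$

with $u$ the unit tangent. No choice of curves can make it divergence-free. Indeed, a compactly supported divergence-free tensor has zero integral, whereas $\int I^{aa}d^3x$ is the total length. A different form factor is needed.

We treat all integer spins $s\ge1$ together. The reduced phase space consists of pairs $(h,p)$ of symmetric, transverse and traceless (TT) tensors of rank $s$. Let $C$ be the curl on the first index. For $k\ne0$ write $k=\mu n$, with $\mu=\pm|k|$ and $|n|=1$. Put $m=(e_1+ie_2)/\sqrt2$, where $(e_1,e_2,n)$ is a positive orthonormal frame. The two tensors $m^{\otimes s}$ obtained in this way span the TT tensors at $k$, and $C$ acts on them by $\mu$. Their projectors are

$$\Pi_\mu=(mm^\dagger)^{\otimes s},\qquad mm^\dagger=\frac{k^2-kk^T+i\mu\,k\times}{2\mu^2},\qquad \Pi=\sum_{\mu=\pm|k|}\Pi_\mu .\tag{4}$$

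The Cotton operator [8,10] is $\operatorname{Cot}=C^{2s-1}\Pi$. In its symbol $\sum_\mu\mu^{2s-1}\Pi_\mu$, the odd powers of $|k|$ cancel. It is therefore a real, formally self-adjoint differential operator of order $2s-1$, with TT values.

The curvatures $\mathcal E=C^sh$ and $\mathcal B=C^{s-1}p$ obey

$$[\hat{\mathcal E}(f),\hat{\mathcal B}(f')]=i\langle f,\operatorname{Cot}f'\rangle\tag{5}$$

for real test tensors $f,f'$. For $s=2$ they are, up to constants, the electric and magnetic parts of the Weyl tensor. The linearized constraints are equivalent to the statement that these two gauge-invariant local fields are TT [11].

Define

$$Q_r(\phi,\psi)=\langle\phi,C^{-r}\psi\rangle=\sum_\mu\int\frac{d^3k}{(2\pi)^3}\,\mu^{-r}\,\hat\phi^\dagger\Pi_\mu\hat\psi .\tag{6}$$

We normalize the energy as $H=\frac12\langle Ch,Ch\rangle+\frac12\langle p,p\rangle$. The generator of duality is $G=\frac12\langle h,Ch\rangle+\frac12\langle p,C^{-1}p\rangle$. In terms of the curvatures,

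$$H=\tfrac12\big[Q_{2s-2}(\mathcal E,\mathcal E)+Q_{2s-2}(\mathcal B,\mathcal B)\big],\qquad G=\tfrac12\big[Q_{2s-1}(\mathcal E,\mathcal E)+Q_{2s-1}(\mathcal B,\mathcal B)\big].\tag{7}$$

The corresponding sum is conserved for every $r$, since $\dot{\mathcal E}=C\mathcal B$ and $\dot{\mathcal B}=-C\mathcal E$.

## III. Conformal loop representation

The conformal Killing vectors of $\mathbb R^3$ are spanned by

$$P_i=e_i,\qquad L_i=e_i\times x,\qquad D=x,\qquad S_i=2x_ix-x^2e_i .$$

Let $V$ be the real span of the symmetric traceless parts of products of $s-1$ such vectors. Thus $V=\mathbb R$ for $s=1$, and $V$ is the conformal algebra for $s=2$.

If $\phi$ is TT and $K\in V$, the vector field $\phi\cdot K$ obtained by contracting $s-1$ indices is divergence-free. This is because $\partial_{(a}K_{b)}\propto\delta_{ab}$ for each factor of $K$. These are the currents of [11], a spatial version of Penrose's spin lowering [16].

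Let $T$ be a compactly supported divergence-free vector distribution. Write $T=\operatorname{curl}\eta$ with $\eta$ compactly supported, and define

$$X[T,K]=\operatorname{Cot}(\eta\otimes K).\tag{8}$$

For the form factor (1) of $\gamma=\partial\Sigma$ we write $X[\gamma,K]$, so that

$$X[\gamma,K](f)=\int_\Sigma dS_a\,\big((\operatorname{Cot}f)\cdot K\big)^a .\tag{9}$$

**Proposition 1.** *The distribution $X[T,K]$ is TT, independent of $\eta$, and supported in the support of $T$.*

*Proof.* It is TT because it lies in the image of $\operatorname{Cot}$. For a test tensor $f$, the field $(\operatorname{Cot}f)\cdot K$ is divergence-free and hence equals $\operatorname{curl}A$ for some $A$. Then $X(f)=\langle T,A\rangle$, which does not involve $\eta$. If $f$ is supported in a closed ball that misses the support of $T$, we can take $A$ supported in a slightly larger ball. Hence $X(f)=0$. ∎

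For $s=1$ we recover (1). For gravity, write

$$K=\vec a+\vec\omega\times x+\lambda x+2(\vec\sigma\cdot x)x-x^2\vec\sigma,\qquad \tilde K=\tfrac12\operatorname{curl}K=\vec\omega+2\vec\sigma\times x .\tag{10}$$

For symmetric $f$ put $\Theta_{ab}=\epsilon_{bde}\partial_df_{ae}$, $\mathcal G=C\Theta$ and $\mathcal S=\mathcal G-\frac12\delta\operatorname{tr}\mathcal G$. Then $\operatorname{Cot}f=C\mathcal S$, and the product rule gives

$$\operatorname{curl}(\mathcal SK)=(\operatorname{Cot}f)K-\mathcal G\tilde K,\qquad \operatorname{curl}(\Theta\tilde K)=\mathcal G\tilde K-2\operatorname{curl}(f\vec\sigma).$$

By Stokes' theorem, the gravitational form factor is the line integral

$$X[\gamma,K](f)=\oint_\gamma dz^a\big(\mathcal S_{ab}K^b+\Theta_{ab}\tilde K^b+2f_{ab}\sigma^b\big).\tag{11}$$

Let $\mathfrak L$ be the space of finite sums $\Gamma=\sum_i(\gamma_i,K_i)$, where two sums are identified if they have the same form factor $X[\Gamma]=\sum_iX[\gamma_i,K_i]$. It is a real vector space, and in particular an Abelian group. The construction is covariant under Euclidean motions, and no spatial index labels a loop.

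To define the loop derivative, attach to $\Gamma$ a small square at $x$, with area $\mathcal A$, normal $n$ and constant label $K$:

$$\Psi[\Gamma+(\square,K)]-\Psi[\Gamma]=\mathcal A\;n\cdot\big(\Delta(x)\Psi\cdot K\big)+o(\mathcal A).$$

For a smooth functional $\Psi=F(X(f_1),\dots,X(f_N))$, Eq. (9) gives $\Delta(x)\Psi=\sum_j(\operatorname{Cot}f_j)(x)\,\partial_jF$. Hence the realization

$$\hat{\mathcal E}(x)\Psi[\Gamma]=X[x,\Gamma]\,\Psi[\Gamma],\qquad \hat{\mathcal B}(x)\Psi[\Gamma]=-i\Delta(x)\Psi[\Gamma]\tag{12}$$

satisfies (5). Both operators are identically TT, so *all the constraints are solved*, without a nonlocal projector.

To reach the Fock space we thicken the loops, as in [4,5]. Let $\rho$ be a real smooth radial function supported in a small ball. We require that $\rho*q=q$ for all polynomials $q$ of degree at most $2s-2$, and put $X_\rho=\rho*X$.

With $\mathcal E$ diagonal, a dense set of Fock states is given by

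$$\psi(\mathcal E)=P\big(\mathcal E(f_1),\dots,\mathcal E(f_N)\big)\exp\big(-\tfrac12\langle\mathcal E,|C|^{1-2s}\mathcal E\rangle\big).$$

Here $P$ is a polynomial, and the $f_j$ are real Schwartz tensors whose Fourier transforms vanish near the origin.

**Proposition 2.** *The map $\psi\mapsto\Psi[\Gamma]=\psi(X_\rho[\Gamma])$ is injective. It sends $\hat{\mathcal E}$ to $X_\rho$ and $\rho*\hat{\mathcal B}$ to $-i\Delta$.*

*Proof.* In the Fock space, $\hat{\mathcal B}(f)$ is $-i$ times the derivative along $\operatorname{Cot}f$. The second claim then follows from the chain rule.

For the first, take the $\Pi f_j$ linearly independent. The linear map $\Gamma\mapsto(X_\rho[\Gamma](f_j))_j\in\mathbb R^N$ is onto. Otherwise some nontrivial combination $f$ of the $f_j$ would be annihilated by all small squares, giving $\operatorname{Cot}(\rho*f)=0$. Since $\hat\rho\neq0$ almost everywhere, this would force $\Pi f=0$. The Gaussian never vanishes, so $\Psi=0$ implies $P=0$. ∎

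The loop functionals therefore inherit the Fock inner product.

## IV. Linking numbers and the generator of duality

### A. General fields

We call a smooth TT field *admissible* if it and all its derivatives are $O(|x|^{-2s-2})$. Its Fourier transform is then of class $C^{2s-2}$, with rapidly decreasing derivatives up to that order. Moreover,

$$\hat\phi(k)=o(|k|^{s-1})\qquad\text{as }k\to0 .\tag{13}$$

To see this, contract the Taylor term of degree $d\le s-1$ with $v^{\otimes s}$. The resulting polynomial $Y(k,v)$ satisfies $k\cdot\partial_vY=0$. In the Bargmann inner product, $v\cdot\partial_k$ is the adjoint of $k\cdot\partial_v$, and their commutator acts on $Y$ as $d-s$. Thus $\|v\cdot\partial_kY\|^2=(d-s)\|Y\|^2$, which forces $Y=0$. In particular, (6) converges for $r\le2s-1$.

Our main tool is the Euler–Rodrigues matrix

$$N_t(z)v=(t^2-z^2)v+2(z\cdot v)z+2t\,z\times v .$$

Expanding in $x$ and $y$, with a sum over $i$ understood, we find

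$$\begin{aligned}N_t(x-y)={}&t^2P_i\otimes P_i-2t\,(L_i\otimes P_i+P_i\otimes L_i)\\&+S_i\otimes P_i+P_i\otimes S_i+2L_i\otimes L_i-2D\otimes D .\end{aligned}\tag{14}$$

The left factors are evaluated at $x$ and the right ones at $y$. Given a basis $K_I$ of $V$, we can therefore define constant matrices $\kappa_1,\dots,\kappa_{2s-1}$ by

$$\big\{N_t(x-y)^{\otimes(s-1)}\big\}=\sum_{j=0}^{2s-2}\frac{(-1)^j(2s-2)!}{(2s-2-j)!}\,t^{2s-2-j}\,\kappa_{j+1}^{IJ}\,K_I(x)\otimes K_J(y).\tag{15}$$

The braces denote the symmetric traceless part, taken separately at $x$ and at $y$. The matrices are symmetric because $N_t(z)^T=N_t(-z)$.

**Theorem 1.** *For admissible fields and $1\le r\le2s-1$,*

$$Q_r(\phi,\psi)=\kappa_r^{IJ}\operatorname{Hel}(\phi\cdot K_I,\psi\cdot K_J).\tag{16}$$

*Proof.* Consider the absolutely convergent integral

$$Z(t)=\iint\bar\phi(x)\cdot\big[g(x-y)\otimes N_t(x-y)^{\otimes(s-1)}\big]\psi(y)\,d^3x\,d^3y .\tag{17}$$

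By (15), it is the generating polynomial of the right-hand sides of (16).

In Fourier space, $\hat g=(ik\times)/k^2$, and $x-y$ acts as $-i\partial_k$ on $\bar{\hat\phi}\otimes\hat\psi$. We move these derivatives onto $\hat g$, integrating by parts over $|k|>\varepsilon$. By (13), the $C^{2s-2}$ function $\bar{\hat\phi}\otimes\hat\psi$ has vanishing Taylor polynomial of order $2s-2$. A boundary term with $j$ derivatives on $\hat g$ and $d$ on the fields has $j+d\le2s-3$. It is thus $O(\varepsilon^{2}\varepsilon^{-1-j}\varepsilon^{2s-2-d})=O(\varepsilon^2)$. Hence

$$Z(t)=\int\frac{d^3k}{(2\pi)^3}\,\hat\phi^\dagger M\hat\psi,\qquad M(k)=N_t(i\partial_k)^{\otimes(s-1)}\hat g(k),$$

with $\hat g$ acting on the first index.

By covariance, $M(k)$ commutes with the rotations about $k$. It therefore has no matrix element between the two helicities. For a diagonal element, fix the frame with $n=e_3$. For arbitrary $z$ and $k'$,

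$$m^\dagger N_t(z)m=(t-iz_3)^2,\qquad m^\dagger\hat g(k')m=k'_3/k'^2 .\tag{18}$$

Only derivatives along the axis occur, so the diagonal element at $k=\mu e_3$ is

$$(t+\partial_\mu)^{2s-2}\frac1\mu=\sum_{j=0}^{2s-2}\frac{(-1)^j(2s-2)!}{(2s-2-j)!}\,t^{2s-2-j}\mu^{-1-j}.$$

Comparing powers of $t$ gives (16). ∎

For a real spin-2 field the three identities read

$$\begin{aligned}
Q_1(\phi,\phi)&=\sum_i\operatorname{Hel}(\phi P_i,\phi P_i),\\
Q_2(\phi,\phi)&=2\sum_i\operatorname{Hel}(\phi L_i,\phi P_i),\\
Q_3(\phi,\phi)&=\sum_i\big[\operatorname{Hel}(\phi S_i,\phi P_i)+\operatorname{Hel}(\phi L_i,\phi L_i)\big]-\operatorname{Hel}(\phi D,\phi D).
\end{aligned}$$

Now diagonalize $\kappa_r$ and apply Arnold's theorem [15]. For smooth compactly supported curvatures, the *whole* generator $G$ is a finite signed sum of average linking numbers. The curves being linked are field lines of the gauge-invariant currents $\mathcal E\cdot K$ and $\mathcal B\cdot K$. For $s\ge2$ the same is true of the energy.

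The spin-2 helicities $\int h\cdot Ch$ and $\int\dot h\cdot C\dot h$, of the kind studied in [13], are the cases $Q_3(\mathcal E,\mathcal E)$ and $Q_1(\mathcal B,\mathcal B)$.

### B. Loops

A real TT field $\phi$ supported in a solid torus defines $\Phi_\phi\in V^*$, where $\Phi_\phi(K)$ is the flux of $\phi\cdot K$. For smooth fields in disjoint tori, Eqs. (3) and (16) give

$$Q_r(\phi,\psi)=\kappa_r(\Phi_\phi,\Phi_\psi)\operatorname{Lk}(\gamma,\gamma').\tag{19}$$

Convolution with a sufficiently narrow $\rho$ preserves the fluxes, because $\rho*K=K$. It remains to find the fluxes of our form factor.

**Theorem 2.** *The matrix $\kappa_{2s-1}$ is invertible. Put $c=\kappa_{2s-1}^{-1}$ and $c_r=c\,\kappa_r\,c$. For disjoint simple loops and every sufficiently narrow $\rho$,*

$$Q_r\big(X_\rho[\gamma,K],X_\rho[\gamma',K']\big)=c_r(K,K')\operatorname{Lk}(\gamma,\gamma').\tag{20}$$

*Proof.* Let $c_\gamma(K,K')$ be the flux of $X[\gamma,K]\cdot K'$. Since $C^{1-2s}\operatorname{Cot}=\Pi$, the left side of (20) for $r=2s-1$ equals

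$$\int_{\Sigma'}dS\cdot\big((\rho*\rho*X[\gamma,K])\cdot K'\big)=c_\gamma(K,K')\operatorname{Lk}(\gamma,\gamma'),$$

where $\partial\Sigma'=\gamma'$. By symmetry it also equals $c_{\gamma'}(K',K)\operatorname{Lk}(\gamma,\gamma')$. Any two simple loops both link some third one. Hence $c_\gamma$ is a symmetric form $c$ that does not depend on $\gamma$. Comparison with (19) gives $c=c\,\kappa_{2s-1}\,c$, and we need only show that $c$ is nondegenerate.

The null space of $c$ is a space of polynomial tensors invariant under translations and rotations. Suppose it is nonzero. By differentiation it contains a nonzero constant tensor. The constant symmetric traceless tensors are irreducible under rotations, so it contains $K=\{P_3^{\,s-1}\}$.

Take for $\gamma$ a square with one side along the third axis, oriented along $e_3$ and centered at the origin. Near the origin, $X[\gamma,K]$ agrees with (8) evaluated on a half-plane bounded by that axis. Fourier transform this distribution in $(x_1,x_2)$. For $k\perp e_3$ we have $\mu\,m^\dagger\hat\eta=m^\dagger e_3$ and $|m_3|^2=\frac12$. Therefore

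$$\hat X^{3\cdots3}=\sum_\mu\mu^{2s-2}|m_3|^{2s}=2^{1-s}|k|^{2s-2}.$$

Homogeneity excludes additional terms supported at $k=0$.

On the plane $x_3=0$ we have $S_3=-x^2e_3$. The flux through this plane against $K'=\{S_3^{\,s-1}\}$ is thus

$$c(K,K')=2^{1-s}(\partial_1^2+\partial_2^2)^{s-1}(x_1^2+x_2^2)^{s-1}=2^{s-1}\big((s-1)!\big)^2\neq0 .$$

This is a contradiction. Hence $c=\kappa_{2s-1}^{-1}$, and (20) follows from (19). ∎

For gravity, in the notation of (10),

$$\begin{aligned}
c_3=c&=2(\vec a\cdot\vec\sigma'+\vec\sigma\cdot\vec a')+\vec\omega\cdot\vec\omega'-\lambda\lambda',\\
c_2&=2(\vec\omega\cdot\vec\sigma'+\vec\sigma\cdot\vec\omega'),\\
c_1&=4\,\vec\sigma\cdot\vec\sigma'.
\end{aligned}$$

The first is the invariant form of $\mathfrak{so}(4,1)$. By (5), the case $s=2$, $r=3$ of (20) is the flux commutator computed in [11].

In our representation the diagonal part of $\hat G$ multiplies by $\frac12Q_{2s-1}(X_\rho,X_\rho)$. On a link, Theorem 2 gives its mutual terms exactly. The self terms depend on $\rho$, as they do in the MT. With the usual point splitting along a framing $\gamma_i\to\gamma_i^{\rm f}$, the labels being kept fixed, we obtain

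$$G_{\rm diag}[\Gamma]=\sum_{i<j}c(K_i,K_j)\operatorname{Lk}(\gamma_i,\gamma_j)+\frac12\sum_ic(K_i,K_i)\operatorname{Lk}(\gamma_i,\gamma_i^{\rm f}).\tag{21}$$

This is an invariant of the framed labeled link, with no dependence on angles or lengths. For $s\geq2$ the diagonal part of the Hamiltonian is the same expression with $c_{2s-2}$ in place of $c$.

One may also keep the polarization of [6] and set $\hat p^{ab}=X^{ab}$. The term of the generator left uninterpreted there then vanishes, because it contains $\partial_aX^{ab}$. The angle-dependent term is replaced by a multiple of (21), with $c_1$ in place of $c$.

### C. Other quadratic charges

A rotation-invariant Fourier multiplier on TT fields is diagonal in helicity. It therefore defines a form $Q_w(\phi,\psi)=\langle\phi,w(C)\psi\rangle$. If such a form measures linking, it must vanish on fields supported in disjoint balls. This weak condition already determines it.

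**Theorem 3.** *Let $w$ be measurable, with $\mu^{4s-2}w(\mu)$ bounded by a polynomial. Suppose that $Q_w(\operatorname{Cot}f,\operatorname{Cot}f')=0$ for all test tensors $f,f'$ supported in disjoint balls. Then, almost everywhere,*

$$w(\mu)=\sum_{r=1}^{2s-1}a_r\mu^{-r}+\text{a polynomial in }\mu .$$

*Proof.* Put $v(\mu)=\mu^{4s-2}w(\mu)$. The operator $\operatorname{Cot}w(C)\operatorname{Cot}$ has symbol $\sum_\mu v(\mu)\Pi_\mu$. By hypothesis its kernel is supported at the origin, so the symbol is a rotation-covariant polynomial.

Evaluating on an axis shows that $v$ is a polynomial. If $\mu^d$ occurs in $v$, then $\sum_\mu\mu^d\Pi_\mu$ is a homogeneous polynomial of degree $d$.

Take its diagonal element in the fixed tensor $m_0^{\otimes s}$, where $m_0=(1,i,0)/\sqrt2$. By (4), $m_0^\dagger mm^\dagger m_0=(\mu+k_3)^2/4\mu^2$. On the circle $k=(\sin\vartheta,0,\cos\vartheta)$ the element is therefore

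$$4^{-s}\big[(1+\cos\vartheta)^{2s}+(-1)^d(1-\cos\vartheta)^{2s}\big].$$

This trigonometric polynomial has degree at least $2s-1$. Hence $d\ge2s-1$, which is the claim. ∎

The polynomial part of $w$ is local and vanishes on disjoint supports. Each $\kappa_r(x,y)$ is homogeneous of degree $r-1$, and it is nonzero by (18). The forms $c_r$ are thus linearly independent, and there are exactly $2s-1$ linking forms: one for the MT and three for the FPT.

### D. Hopfions

Put $\Omega=1+x^2$, $u_0=(1,i,0)$ and $U=N_1(x)u_0$. Define

$$\alpha=\frac{x^2-1+2ix_3}{\Omega},\qquad\beta=\frac{2(x_1+ix_2)}{\Omega},\qquad W=\frac{\sqrt2\,U}{\Omega^2}.$$

The pair $(\alpha,\beta)$ maps $\mathbb R^3$ stereographically into the unit sphere $S^3\subset\mathbb C^2$. The electromagnetic Hopfion is $F_1=\nabla\alpha\times\nabla\beta=4U/\Omega^3$. Up to normalization and orientation, the null spin-$s$ Hopfion [17] has initial data

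$$\mathcal E+i\mathcal B=F_s=F_1\otimes W^{\otimes(s-1)}.$$

This tensor is traceless because $U\cdot U=0$. It is transverse because $W$ is a function of $\alpha$ and $\beta$:

$$\sqrt2\,(u_0\cdot W,\;\bar u_0\cdot W,\;W_3)=\big(\beta^2,\;(1-\alpha)^2,\;i\beta(1-\alpha)\big).$$

It decays as $|x|^{-2s-2}$ and is admissible.

Let $F_{ab}=\alpha^a\beta^bF_1$. These are multiples of the null Maxwell fields of [18], whose core lines are $(a+1,b+1)$ torus knots or links.

**Theorem 4.** *For the spin-$s$ Hopfion,*

$$G=\frac12\sum_{a+b\le2s-2}\frac{(-1)^{a+b}\operatorname{Hel}(F_{ab},F_{ab})}{a!\,b!\,(2s-2-a-b)!}=-\frac{2\pi^2}{(2s)!}.\tag{22}$$

*Proof.* Regard vectors as imaginary quaternions, so that $N_t(z)v=(t+z)v(t-z)$. Then $N_1(x)^TN_0(x-y)N_1(y)$ is the matrix associated with $\xi=(1-x)(x-y)(1+y)$. Multiplying out gives

$$\xi_0=|x-y|^2,\qquad\xi_3=2(x\times y)_3+(1-y^2)x_3-(1-x^2)y_3 .$$

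Direct substitution shows that

$$2(\xi_0-i\xi_3)=\Omega(x)\Omega(y)\big[1-\bar\alpha(x)\alpha(y)-\bar\beta(x)\beta(y)\big].$$

By (18),

$$\bar W(x)\cdot N_0(x-y)W(y)=\big[1-\bar\alpha(x)\alpha(y)-\bar\beta(x)\beta(y)\big]^2 .$$

Insert this in (17), where $Z(0)=(2s-2)!\,Q_{2s-1}(F_s,F_s)$. The multinomial expansion gives the first equality in (22).

A potential for $F_{ab}$ is $\alpha^a\beta^b(\alpha\,d\beta-\beta\,d\alpha)/(a+b+2)$. The form $(\alpha\,d\beta-\beta\,d\alpha)\wedge d\bar\alpha\wedge d\bar\beta$ is $U(2)$-invariant. Evaluation at $x=0$ shows that it equals $-2$ times the volume form $8\,d^3x/\Omega^3$ of $S^3$. The mean of $|\alpha|^{2a}|\beta|^{2b}$ on $S^3$ is $a!\,b!/(a+b+1)!$. Hence

$$\operatorname{Hel}(F_{ab},F_{ab})=-\frac{4\pi^2a!\,b!}{(a+b+2)!}.$$

There are $d+1$ terms with $a+b=d$, so

$$G=-\frac{2\pi^2}{(2s-2)!}\sum_d\binom{2s-2}{d}\frac{(-1)^d}{d+2}=-\frac{2\pi^2}{(2s-2)!}\int_0^1u(1-u)^{2s-2}du=-\frac{2\pi^2}{(2s)!}.\qquad∎$$

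In particular, the helicity of the gravitational Hopfion is an alternating sum of the helicities of six Maxwell fields built on torus knots and links.

### E. Energy bound

In magnetohydrodynamics, helicity bounds the energy from below [15]. We now find the sharp analogue for every spin. Let $z_l$ be the first positive zero of the spherical Bessel function $j_l$. These zeros increase with $l$.

We use the following result of [19]. On divergence-free fields in a ball of radius $R$, tangent to the boundary and of total angular momentum $l\geq1$,

$$\sup\frac{|\operatorname{Hel}(J,J)|}{\langle J,J\rangle}=\frac R{z_l}.\tag{23}$$

By density, the supremum is the same over smooth fields with compact support in the ball.

**Theorem 5.** *If the curvatures are smooth and supported in an open ball of radius $R$, then*

$$H\ge\frac{z_s}{R}\,|G|,$$

*and the constant is optimal.*

*Proof.* Center the ball at the origin. The projections onto angular momentum $l$ are averages over rotations. They preserve support in the ball and are orthogonal for every $Q_r$. It is therefore enough to treat a real TT field $\phi$ of fixed $l$.

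Put $\mathcal T\phi=\phi\cdot\{D^{s-1}\}$. The tensor $\hat\phi$ is traceless and tangent to the spheres $|k|=\text{const}$. On such tensors, contraction with $x=i\partial_k$ is $i/|k|$ times the divergence on the unit sphere.

The two helicity components of $\hat\phi$ have spin weights $\pm s$, so $l\ge s$. On harmonics of degree $l$, the divergence maps spin weight $\pm j$ to $\pm(j-1)$ and multiplies the squared norm by $\frac12(l+j)(l-j+1)$ [20]. Thus

$$\mathcal T=\sqrt{\nu_l}\,|k|^{1-s}\,\mathcal U,\qquad \nu_l=\prod_{j=2}^s\tfrac12(l+j)(l-j+1)>0 .$$

Here $\mathcal U$ is a unitary map onto the transverse vector fields of angular momentum $l$, and it preserves $\mu$. Consequently,

$$\operatorname{Hel}(\mathcal T\phi,\mathcal T\phi)=\nu_lQ_{2s-1}(\phi,\phi),\qquad\langle\mathcal T\phi,\mathcal T\phi\rangle=\nu_lQ_{2s-2}(\phi,\phi).\tag{24}$$

For $s=2$ the second relation appears in [12]. Since $\mathcal T\phi$ is supported in the ball, (23) gives $|Q_{2s-1}|\le(R/z_l)Q_{2s-2}\le(R/z_s)Q_{2s-2}$. Together with (7), this proves the inequality.

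For optimality, let $J=\operatorname{curl}\eta$ be smooth, of angular momentum $s$, and compactly supported in the ball. Set

$$\phi=X[J,\{D^{s-1}\}]=C^{2s-1}\mathcal T^\dagger\eta .$$

By Proposition 1, $\phi$ is supported in the ball. Moreover $\mathcal T\phi=\nu_s\operatorname{curl}\eta=\nu_sJ$. By (24), the data $\mathcal E=\phi$, $\mathcal B=0$ have $|G|/H=|\operatorname{Hel}(J,J)|/\langle J,J\rangle$. This ratio can be brought arbitrarily close to $R/z_s$. ∎

The constant is $z_1\approx4.493$ for the MT and $z_2\approx5.763$ for the FPT.

## V. Concluding remarks

Loops labeled by conformal Killing vectors give linearized gravity the two properties that make the Abelian loop representation useful in electromagnetism. The constraints hold identically, and the diagonal part of the generator of duality is a link invariant. The linking interpretation extends to general localized fields of every integer spin, and Theorem 3 determines exactly which Euclidean-invariant quadratic charges share it.

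Two features of the Maxwell case remain. The self-linking of a thin loop requires a framing. The derivative part of the generator takes the form (21) only in the dual representation, where $\mathcal B$ is diagonal.

Our results concern source-free linear fields on flat space. The conservation of the currents depends on the conformal symmetries of the spatial slices, and we have not shown that the construction survives interactions. Curved backgrounds with conformally flat slices would be the natural next case to examine.

## References

1. C. Di Bartolo, F. Nori, R. Gambini and A. Trias, Lett. Nuovo Cimento **38**, 497 (1983).
2. R. Gambini and A. Trias, Nucl. Phys. B **278**, 436 (1986).
3. C. Rovelli and L. Smolin, Nucl. Phys. B **331**, 80 (1990).
4. A. Ashtekar, C. Rovelli and L. Smolin, *Gravitons and loops*, Phys. Rev. D **44**, 1740 (1991).
5. M. Varadarajan, *Gravitons from a loop representation of linearised gravity*, arXiv:gr-qc/0204067.
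6. E. Contreras, C. Di Bartolo and L. Leal, *A monoidal representation for linearized gravity*, arXiv:1612.05563.
7. M. Henneaux and C. Teitelboim, *Duality in linearized gravity*, arXiv:gr-qc/0408101.
8. M. Henneaux, S. Hörtner and A. Leonard, arXiv:1511.07389 and arXiv:1609.04461.
9. J. H. Horne and E. Witten, Phys. Rev. Lett. **62**, 501 (1989).
10. C. N. Pope and P. K. Townsend, Phys. Lett. B **225**, 245 (1989).
11. V. Benedetti, H. Casini and J. M. Magán, *Generalized symmetries of the graviton*, arXiv:2111.12089.
12. T. Smołka and J. Jezierski, *Simple description of generalized electromagnetic and gravitational hopfions*, arXiv:1802.01467.
13. H. Huang, J. Long, G. Zhao and X.-H. Zhou, *Spacelike reduction of the gravitational topological terms and associated helicity densities*, arXiv:2608.30154.
14. H. K. Moffatt, J. Fluid Mech. **35**, 117 (1969).
15. V. I. Arnold, Selecta Math. Soviet. **5**, 327 (1986); T. Vogel, Proc. Amer. Math. Soc. **131**, 2289 (2003).
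16. R. Penrose and W. Rindler, *Spinors and Space-Time*, Vol. 2 (Cambridge University Press, 1986).
17. J. Swearngin, A. Thompson, A. Wickes, J. W. Dalhuisen and D. Bouwmeester, *Gravitational Hopfions*, arXiv:1302.1431.
18. H. Kedia, I. Bialynicki-Birula, D. Peralta-Salas and W. T. M. Irvine, Phys. Rev. Lett. **111**, 150404 (2013).
19. J. Cantarella, D. DeTurck, H. Gluck and M. Teytel, *The spectrum of the curl operator on spherically symmetric domains*, Phys. Plasmas **7**, 2766 (2000).
20. J. N. Goldberg, A. J. Macfarlane, E. T. Newman, F. Rohrlich and E. C. G. Sudarshan, J. Math. Phys. **8**, 2155 (1967).
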